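# Universal power-logconcavity of ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be the Dirichlet ground state of a convex domain in $\mathbb R^n$, possibly with a convex potential, normalized by $\max u=1$. We prove that $(1-\log u)^{\alpha_n}$ is convex for some $\alpha_n<1$ depending only on $n$. This strengthens the Brascamp–Lieb theorem uniformly in the domain and the potential. For the Laplacian in the plane, the optimal exponent with a domain-independent normalization is exactly $2/3$. We also show that no dimension-free strengthening of log-concavity exists. The proof determines, in every dimension, the shape of the superlevel set $\{u>1/2\}$ and the size of the fundamental gap.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded, open and convex, and let $V$ be convex and Lipschitz on $\Omega$. Let $u>0$ be the first Dirichlet eigenfunction of $-\Delta+V$, with eigenvalue $\lambda$ and $\max u=1$. Put $v=-\log u$. For $\alpha,\kappa\in(0,1]$, call $u$ **$(\alpha,\kappa)$-logconcave** if $(-\log \kappa u)^\alpha$ is convex. Equivalently,
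$$(1-\alpha)\,\nabla v\otimes\nabla v\le (v-\log\kappa)\,\nabla^2v .$$

**Previous results.** Brascamp and Lieb [BL] proved that $v$ is convex. Andrews and Clutterbuck [AC] obtained a sharp improvement in terms of the diameter. Ishige, Salani and Takatsu [IST] introduced power-logconcavity and raised the question of whether ground states have it.

For $V=0$, Crasta and Fragalà [CF] proved $(\frac12,\kappa)$-logconcavity with
$$-\log\kappa=\tfrac32\big(\lambda\operatorname{diam}(\Omega)^2/\pi^2-1\big).$$
They asked whether $\kappa=1$ always works [CF, Remark 2]. Qin, Sun and Wang [QSW] obtained analogous thresholds for all $\alpha\le\frac12$ and for the Ornstein–Uhlenbeck operator. They also showed that $(\frac12,1)$-logconcavity can fail for $V=|x|$.

All these thresholds tend to zero on thin domains. To my knowledge, no pair $(\alpha,\kappa)$ with $\alpha<1$ was known to work for all convex domains, even in the plane. The closest uniform result is local and planar: Beck [B2] proved concavity on a uniform superlevel set near the maximum.

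**Theorem 1.** There is $C_n>1$, depending only on $n$, such that for all $\Omega$ and $V$ as above,
$$\nabla v\otimes\nabla v\le C_n(1+v)\,\nabla^2v\quad\text{in }\Omega .$$
Thus $(1-\log u)^{1-1/C_n}$ is convex. More generally, for every $\kappa<1$ there is $\alpha=\alpha(n,\kappa)<1$ such that every ground state is $(\alpha,\kappa)$-logconcave.

**Theorem 2.** There is an absolute constant $\kappa>0$ such that the Laplacian ground state of every bounded convex planar domain is $(\frac23,\kappa)$-logconcave.

**Theorem 3.** Let $V=0$.

(a) For every $n\ge2$, $\alpha<\frac23$ and $\kappa\in(0,1]$, some ground state in dimension $n$ is not $(\alpha,\kappa)$-logconcave.

(b) For every $n\ge6$ and $\alpha<1$, some ground state in dimension $n$ is not $(\alpha,1)$-logconcave.

(c) Let $\Psi:(0,1]\to\mathbb R$ be continuous and increasing. If $\Psi(u)$ is concave for all ground states in all dimensions, then $\Psi(f)$ is concave for every log-concave $f$ with values in $(0,1]$.

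Part (a) shows that Theorem 2 is sharp and answers the question of [CF] negatively. Parts (b) and (c) show that neither the restriction $\kappa<1$ nor the dependence on $n$ can be removed from Theorem 1. I do not determine the best exponent for $n\ge3$, nor whether $\kappa=1$ is possible for $2\le n\le5$.

The proof of Theorem 1 requires the length scales of $u$. For a subspace $E$, let $\lambda_E$ be the infimum over $x\in\Omega$ of the first Dirichlet eigenvalue of $-\Delta_E+V$ on $\Omega\cap(x+E)$, with $\lambda_{\{0\}}=\inf V$. Define
$$\ell_k=\Big(\lambda-\sup_{\dim E=k-1}\lambda_E\Big)^{-1/2},\qquad 1\le k\le n.$$
Choose subspaces $E_{k-1}$ of dimension $k-1$ with $\lambda-\lambda_{E_{k-1}}\le2\ell_k^{-2}$. Then choose orthonormal vectors $f_n,\dots,f_1$, in this order, with $f_k\perp E_{k-1}$.

**Theorem 4.** Let $\mathcal R=\sum_k[-\ell_k,\ell_k]f_k$. There is a point $x_0$ such that
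$$x_0+c_n\mathcal R\subset\{u>\tfrac12\}\subset x_0+C_n\mathcal R .$$
Moreover, the second eigenvalue satisfies $c_n\ell_n^{-2}\le\lambda_2-\lambda\le C_n\ell_n^{-2}$.

In the plane, the shape of this set was found by Grieser and Jerison [GJ], and for a class of potentials by Beck [B3]. Beck [B1] used eigenvalues of sections to bound its axes from below, and asked for its axes and orientation when $n>2$ [B1, §4]. Theorem 4 gives them in terms of the first eigenvalues of $\Omega$ and its sections.

## 2. Preliminaries

Constants $c,C$ depend only on $n$. Write $p=\nabla v$, $A=\nabla^2v$ and $\mathcal L=\Delta-2p\cdot\nabla$. For smooth $V$,
$$\Delta v=|p|^2+\lambda-V,\qquad \mathcal Lp=-\nabla V,\qquad \mathcal LA=2A^2-\nabla^2V. \tag{1}$$

**Approximation.** If log-concave functions converge in $L^2$ to a ground state $u$, they converge locally uniformly in $\{u>0\}$, and their maxima and moments converge. Hence $(\alpha,\kappa)$-logconcavity passes to such limits.

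Call a potential on $\mathbb R^n$ *regular* if it is smooth and uniformly convex, with bounded derivatives of each order $\ge2$. Extend $V$ to a convex Lipschitz function on $\mathbb R^n$. Mollify $V+j\operatorname{dist}(\cdot,\Omega)$ at scale $j^{-2}$ and add $|x|^2/j$. The resulting potentials are regular. By the Rayleigh principle, their first eigenvalues and ground states converge to $\lambda$ and $u$. So in Sections 3–5 we take $\Omega=\mathbb R^n$ and $V$ regular, unless stated otherwise.

**Regularity.** For regular $V$, the function $v$ is uniformly convex [BL]. By the Feynman–Kac formula and Prékopa's theorem, the kernel of $e^{t(\Delta-V)}$ is
$$k_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t-K_t(x,y)},\qquad K_t\text{ convex}. \tag{2}$$

The spatial derivatives of $K_t$ of each order $\ge2$ are bounded, uniformly for bounded $t$. Indeed, they are sums of means of bounded functionals and higher cumulants of Lipschitz functionals, under a log-concave perturbation of the Brownian bridge. Gaussian concentration bounds these cumulants. The same argument applied to $u=e^\lambda\int k_1(\cdot,y)u(y)\,dy$ bounds the derivatives of $v$ of order $\ge2$.

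For a regular function $U$, we will invert $-\Delta+\nabla U\cdot\nabla$ on mean-zero functions, and $-\Delta+\nabla U\cdot\nabla+\nabla^2U$ on vector fields. Their semigroup representations contract exponentially. The inverses therefore preserve smoothness with polynomially growing derivatives, and depend smoothly on parameters. This justifies the differentiations and integrations by parts below. These bounds are used only qualitatively.

**Coordinates.** Choose Euclidean coordinates in which the probability measure proportional to $u^2dx$ has mean zero and covariance
$$\Sigma=\operatorname{diag}(L_1^2,\dots,L_n^2),\qquad L_1\le\dots\le L_n.$$
Put $\tilde x_i=x_i/L_i$. Standard bounds for isotropic log-concave densities [LV] give
$$v\le C\ \text{ on }\{|\tilde x|\le2c\},\qquad v\ge c|\tilde x|-C,\qquad \int u^2\asymp L_1\cdots L_n. \tag{3}$$

## 3. The length scales of the ground state

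Fix $0\le k<n$ and write $x=(y,s)\in\mathbb R^k\times\mathbb R^{n-k}$. Let $\mu_k(s)$ be the ground energy of $-\Delta_y+V(\cdot,s)$, and set $\delta_k=\lambda-\inf\mu_k$. Norms in this section are those of $L^2(dx)$. Put $\mathcal E(\phi)=\int|\nabla\phi|^2+(V-\lambda)\phi^2$. Then
$$\mathcal E(\chi u)=\int u^2|\nabla\chi|^2,\qquad \|\nabla_s\phi\|^2\le\mathcal E(\phi)+\delta_k\|\phi\|^2. \tag{4}$$
Convexity gives a converse to this inequality.

**Lemma 5.** For every $\phi$ in the form domain, $\delta_k\|\phi\|^2\le\mathcal E(\phi)+7\|\nabla_s\phi\|^2$.

*Proof.* We average diffusions, following an idea of Borell [Bor]. By density, assume that $\phi=e^{-f}$ is smooth, Gaussian outside a compact set, and has norm one. Fix $s_*$, and let $e^{-f_*}$ be the normalized ground state of $-\Delta_y+V(\cdot,s_*)$. With one Brownian motion $W=(W^y,W^s)$, solve
$$dY=-2\nabla_yf(Y,S)\,dt+\sqrt2\,dW^y,\qquad dS=-8\nabla_sf(Y,S)\,dt+2\sqrt2\,dW^s,$$
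$$dY_*=-2\nabla f_*(Y_*)\,dt+\sqrt2\,dW^y .$$
Start $(Y,S)$ and $Y_*$ from their invariant densities $\phi^2$ and $e^{-2f_*}$. The midpoint $Z=\frac12(Y+Y_*,S+s_*)$ satisfies
$$dZ=-2b\,dt+\sqrt2\,dW,\qquad b=\big(\tfrac12(\nabla_yf+\nabla f_*),\,2\nabla_sf\big).$$
By (1) and the convexity of $V$,
$$\frac d{dt}\mathbb Ev(Z)=\mathbb E[\Delta v-2b\cdot p]\ge\lambda-\mathbb E[|b|^2+V(Z)]\ge\tfrac12\big(\lambda-\mu_k(s_*)-\mathcal E(\phi)-7\|\nabla_s\phi\|^2\big).$$
Since $\mathbb Ev(Z)$ is bounded in time, the last expression is nonpositive. Take the supremum over $s_*$. ∎

**Proposition 6.** $\delta_k\le CL_{k+1}^{-2}$ for $0\le k<n$.

*Proof.* We use induction on $k$. For $1\le i\le k$, apply (4) with index $i-1$ to $\phi=x_iu$:
$$\|u(1-x_ip_i)\|^2\le(1+\delta_{i-1}L_i^2)\|u\|^2\le C\|u\|^2 .$$
If $|\tilde s|\le c$ and $j>k$, then $v(0,s\pm cL_je_j)\le C$ by (3). Comparing with the tangent plane of $v$ at $x$, and using $v(x)\ge0$, gives
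$$L_j|p_j(x)|\le C\Big(1+\sum_{i\le k}|x_ip_i(x)|\Big).$$

Let $\chi(s)$ be a cutoff supported in $|\tilde s|\le c$, equal to one on $|\tilde s|\le c/2$, with $|\nabla\chi|\le C/L_{k+1}$. For $\phi=\chi u$ we obtain
$$\|\phi\|\ge c\|u\|,\qquad \mathcal E(\phi)+\|\nabla_s\phi\|^2\le CL_{k+1}^{-2}\|u\|^2.$$
Lemma 5 completes the step. For $k=0$ the sum is empty and no induction hypothesis is needed. ∎

**Proof of Theorem 4.** Consider the original pair $(\Omega,V)$. Proposition 6 yields a $k$-dimensional subspace $E$ with $\lambda-\lambda_E\le CL_{k+1}^{-2}$. To see this, take a limit of the subspaces for the approximating potentials, and test on each section with compactly supported functions.

Conversely, let $E$ be any subspace and let $e\perp E$ be a unit vector. Integrate $(x\cdot\Sigma^{-1}e)\,\partial_e(u^2)$ by parts, and use Cauchy–Schwarz and the argument for (4). This gives
$$e\cdot\Sigma^{-1}e\le4\|\partial_eu\|^2/\|u\|^2\le4(\lambda-\lambda_E).$$
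If $\dim E=k$, we may choose $e\in\operatorname{span}(e_1,\dots,e_{k+1})$. Hence $\ell_k\asymp L_k$ for all $k$.

The same inequality shows that the vectors $\ell_k\Sigma^{-1/2}f_k$ have bounded length. Their determinant has modulus $\prod\ell_k/L_k\ge c$. So $\mathcal R$ is comparable to the ellipsoid $\{|\tilde x|\le1\}$. By (3) and convexity, so is $\{u>\frac12\}$, up to translation.

Finally, $\lambda_2-\lambda$ is the spectral gap of the log-concave measure $u^2dx$. It is at most $L_n^{-2}$ by testing with $x_n$, and at least $c/\operatorname{tr}\Sigma$ by the Kannan–Lovász–Simonovits–Bobkov inequality [Bob]. ∎

**Lemma 7.** Let $x\in\mathbb R^n$ and $T=1+v(x)$. With $h_i=e^{-CT}L_i$, we have $v(x\pm h_ie_i)\le CT$ for all $i$.

*Proof.* Put $F_k(s)^2=\int u(y,s)^2\,d\tilde y$, so that $F_0=u$. The eigenvalue equation gives
$$\tfrac12\Delta F_k^2\ge\int|\nabla_su|^2d\tilde y-\delta_kF_k^2\ge|\nabla F_k|^2-\delta_kF_k^2 ,$$
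that is,
$$\Delta F_k\ge-\delta_kF_k. \tag{5}$$
The function $f=-\log F_k$ is convex by Prékopa's theorem, and $\Delta f\le|\nabla f|^2+\delta_k$. It follows that $(|\nabla f|^2+\delta_k)e^{-2f}$ is nondecreasing along the gradient descent of $f$. This proves the Payne-type estimate
$$|\nabla F_k|^2+\delta_kF_k^2\le\delta_k\max F_k^2. \tag{6}$$

Now work in the coordinates $\tilde x$ and drop the tildes. By (3), (6) and Proposition 6, $|\partial_{k+1}F_k|\le C$. Therefore $F_{k+1}^2\ge cF_k^3$, and by induction $F_k(x_{k+1},\dots,x_n)\ge e^{-CT}$. For a suitable $h=e^{-C'T}$ we get
$$F_k(x_{k+1}\pm h,x_{k+2},\dots,x_n)\ge\tfrac12e^{-CT}.$$

Also $F_k^2\le C\sup_yu$ by (3). So the convex set $\mathcal K=\{v\le C''T\}$ contains points
$$x\pm he_{k+1}+\sum_{j\le k}c_j^\pm e_j,$$
where $|c_j^\pm|\le CT$ by (3). The gauge $\mathcal N$ of $\mathcal K-x$ thus satisfies
$$h\,\mathcal N(\pm e_{k+1})\le1+CT\sum_{j\le k}\max_\pm\mathcal N(\pm e_j).$$
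Induction gives $\mathcal N(\pm e_i)\le e^{CT}$ for every $i$. ∎

## 4. A dissipation inequality

We study the relative entropy of the ground state diffusion as a function of its starting point. The computation is guided by Otto's calculus [OV]: the quantity $a(t)$ below is the Wasserstein Hessian of the entropy. The proof is direct.

Fix $x,\xi\in\mathbb R^n$, and let
$$dX_t=-2p(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x.$$
The density of $X_t$ is $\rho(y)=e^{-U(y)}$, where
$$U=v+w,\qquad e^{-w(y)}=e^{\lambda t}k_t(x,y)/u(x).$$
By (2), $\nabla^2w\ge I/2t$. Put $\psi=\frac12(v-w)=\frac12\log(\rho/u^2)$. Then
$$\partial_t\rho=2\operatorname{div}(\rho\nabla\psi),\qquad -\tfrac12\nabla^2U\le\nabla^2\psi\le\tfrac12\nabla^2U. \tag{7}$$

In Sections 4 and 5 we use the following notation.

- For a function $F(y)$, $\mathbb EF=\int F\rho$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\rho)$.
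- $\operatorname{div}_\rho Y=\rho^{-1}\operatorname{div}(\rho Y)$ and $\Delta_\rho=\operatorname{div}_\rho\nabla$. Scalar operators act componentwise.
- $\Pi$ is the orthogonal projection onto gradient fields.
- A prime denotes the derivative with respect to the starting point $x$, in direction $\xi$.

Bochner's identity reads
$$\|\operatorname{div}_\rho Y\|^2=\mathbb E\big[\operatorname{tr}((\nabla Y)^2)+\nabla^2U(Y,Y)\big]. \tag{8}$$

Let $\zeta$ be the gradient field with $\rho'=-\operatorname{div}(\rho\zeta)$, and let $M=\nabla\zeta$, a symmetric matrix. Then $(\mathbb EF)'=\mathbb E(F'+\zeta\cdot\nabla F)$. Since $\psi'=-\frac12\operatorname{div}_\rho\zeta$, we have
$$R:=\nabla\psi'+\nabla^2\psi\,\zeta=A\zeta-\tfrac12\Delta_\rho\zeta .$$

By (2), the mean-zero function $\operatorname{div}_\rho(\zeta-\xi)=\xi\cdot\nabla U-\rho'/\rho$ has bounded gradient as $t\to0$, because the terms in $1/t$ cancel. The Poincaré inequality for $\nabla^2U\ge I/2t$ and (8) then give
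$$\|M\|^2+\|\zeta-\xi\|^2/2t\longrightarrow0\qquad(t\to0). \tag{9}$$

**Proposition 8.** $\displaystyle\int_0^\infty\|\Pi R\|^2dt\le\tfrac12A(x)(\xi,\xi)$.

*Proof.* Set
$$a(t)=\mathbb E\big[A(\zeta,\zeta)+\tfrac12|M|^2\big],\qquad N=(I-\Pi)R,\qquad J=\mathbb E\operatorname{tr}(M\nabla^2U M).$$
Note that $N=(I-\Pi)(\nabla^2\psi\,\zeta)$. We have $a\ge0$, and $a(0+)=A(x)(\xi,\xi)$ by (9). It suffices to prove $\dot a\le-2\|\Pi R\|^2$.

*Step 1: the equation for $\zeta$.* Put $\tilde{\mathcal L}=\Delta-2\nabla w\cdot\nabla=2\Delta_\rho-\mathcal L$. Both $\rho$ and $\rho'$ solve $\partial_tf=\mathcal L^*f:=\Delta f+2\operatorname{div}(fp)$. The identities
$$\mathcal L^*\operatorname{div}Y=\operatorname{div}(\mathcal L^*Y-2AY),\qquad \mathcal L^*(\rho F)=F\,\partial_t\rho+\rho\tilde{\mathcal L}F$$
therefore imply
$$\partial_t\zeta=\tilde{\mathcal L}\zeta-2A\zeta+Z=-2R+2M\nabla\psi+Z,\qquad \operatorname{div}_\rho Z=0.$$
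Both $\partial_t\zeta$ and $M\nabla\psi+\nabla^2\psi\,\zeta$ are gradients. Applying $I-\Pi$ gives $Z=4N$.

*Step 2: the derivative of $a$.* For any $F(t,y)$,
$$\tfrac d{dt}\mathbb EF=\mathbb E(\partial_t+\mathcal L)F=\mathbb E(\partial_t-\tilde{\mathcal L})F.$$
Use the first expression, (1), and $(\partial_t+\mathcal L)\zeta=2\Delta_\rho\zeta-2A\zeta+Z$. Integrating $4\langle A\zeta,\Delta_\rho\zeta\rangle$ by parts cancels the terms containing $\nabla A$, and leaves
$$\tfrac d{dt}\mathbb EA(\zeta,\zeta)=-2\|A\zeta\|^2+2\langle A\zeta,Z\rangle-\mathbb E\big[\nabla^2V(\zeta,\zeta)+2\operatorname{tr}(MAM)\big].$$
Use the second expression and $(\partial_t-\tilde{\mathcal L})M=-2M\nabla^2w+\nabla(Z-2A\zeta)$ to get
$$\tfrac d{dt}\tfrac12\|M\|^2=-\|\nabla M\|^2-2\mathbb E\operatorname{tr}(M\nabla^2wM)-\langle\Delta_\rho\zeta,Z-2A\zeta\rangle .$$
By (8), $\|\Delta_\rho\zeta\|^2=\|\nabla M\|^2+J$. Add the two formulas and use $2\langle R,Z\rangle=8\|N\|^2$:
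$$\dot a=-2\|\Pi R\|^2+6\|N\|^2-\tfrac32J-\tfrac12\|\nabla M\|^2-\mathbb E\,\nabla^2V(\zeta,\zeta). \tag{10}$$

*Step 3: $4\|N\|^2\le J$.* This is the Hodge–Bochner argument for two-forms. Solve $(-\Delta_\rho+\nabla^2U)Y=N$ and put $\omega_{ij}=\partial_jY_i-\partial_iY_j$. Taking divergences row by row,
$$N=-\operatorname{div}_\rho\omega-\nabla\operatorname{div}_\rho Y.$$
Both $N$ and $\operatorname{div}_\rho\omega$ are orthogonal to gradients, so the last term vanishes.

Since $\partial_k\omega_{ij}-\partial_j\omega_{ik}=\partial_i\omega_{kj}$, we have $\sum\partial_k\omega_{ij}\,\partial_j\omega_{ik}=\frac12|\nabla\omega|^2\ge0$. Thus (8) gives
$$\|N\|^2\ge\mathbb E\sum_j\nabla^2U(\omega e_j,\omega e_j).$$
Integrate by parts, noting that $\nabla^3\psi$ is symmetric, and apply (7) and Cauchy–Schwarz:
$$\|N\|^2=\langle N,\nabla^2\psi\,\zeta\rangle=\mathbb E\sum_j\nabla^2\psi(\omega e_j,Me_j)\le\tfrac12\|N\|\sqrt J .$$
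Hence $6\|N\|^2\le\frac32J$, and (10) finishes the proof. ∎

## 5. Proof of Theorem 1

Normalize $A(x)(\xi,\xi)=1$ and put $T=1+v(x)$. We must show that $|p(x)\cdot\xi|\le C\sqrt T$.

The entropy is infinite at $t=0$, so we first isolate the times during which each coordinate moves almost freely. Below, $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

The vector $\xi_t=X_t'$ solves $\dot\xi_t=-2A(X_t)\xi_t$, so $|\xi_t|\le|\xi|$. By (1),
$$\tfrac d{dt}\mathbb EA(\xi_t,\xi_t)=-\mathbb E\big[\tfrac12|\dot\xi_t|^2+\nabla^2V(\xi_t,\xi_t)\big].$$
Consequently
$$\mathbb EA(\xi_t,\xi_t)\le1,\qquad \mathbb E\int_0^\infty|\dot\xi_t|^2dt\le2. \tag{11}$$

For every test function $F$ we have $\langle\nabla F,\zeta\rangle=\mathbb E[\nabla F(X_t)\cdot\xi_t]$. Since $\zeta$ is a gradient, it follows that $\|\zeta\|\le|\xi|$ and $\|\zeta-\xi\|\le\|\xi_t-\xi\|_2$. Hardy's inequality now gives
$$\int_0^\infty t^{-2}\|\zeta-\xi\|^2dt\le8. \tag{12}$$

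**Lemma 9.** Let $m_i(t)=\mathbb E(X_t^i-x_i)^2$. There is $C_0=C_0(n)$ such that, with $\tau_i=e^{-C_0T}L_i^2$ and $\varepsilon=\sqrt{t/\tau_i}$,
$$|m_i-2t|\le4\varepsilon t,\qquad |m_i'|\le C\varepsilon^{1/4}t\qquad(0<t\le\tau_i).$$

*Proof.* Lemma 7 and convexity give, for all $y$,
$$h_i|p_i(y)|\le CT+p(y)\cdot(y-x).$$
By Itô's formula,
$$|X_t-x|^2+4h_i\int_0^t|p_i(X_r)|\,dr\le CTt+2\sqrt2\int_0^t(X_r-x)\cdot dW_r .$$
Taking expectations gives $\mathbb E|X_t-x|^2\le CTt$. The right side therefore has $L^2$ norm at most $CTt$. For $C_0$ large, we obtain
$$\|X^i_t-x_i-\sqrt2W_t^i\|_2\le CTt/h_i\le\varepsilon\sqrt t. \tag{13}$$
This proves the first assertion.

Let $b_t$ solve $\dot b=e_i-2A(X_t)b$ with $b_0=0$, so that $|b_t|\le t$. This is the derivative of $X_t$ under the shift of $\sqrt2W_r$ in the direction $re_i$. Gaussian integration by parts and (13) give
$$\mathbb Eb_t^i=\tfrac1{\sqrt2}\mathbb E[X_t^iW_t^i]\ge(1-\varepsilon)t.$$
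Since $\frac d{dt}|b|^2=2b^i-4A(b,b)$, it follows that
$$\mathbb E|b_t-te_i|^2\le2\varepsilon t^2,\qquad \mathbb E\int_0^tA(b_r,b_r)\,dr\le\tfrac12\varepsilon t^2 .$$

Now write
$$r\dot\xi_r^i=-2A(b_r,\xi_r)+(re_i-b_r)\cdot\dot\xi_r.$$
Cauchy–Schwarz and (11) yield $\mathbb E\int_{t/2}^t|\dot\xi_r^i|\,dr\le C\sqrt{\varepsilon t}$. Summing over dyadic intervals gives $\|\xi_t^i-\xi^i\|_1\le C\sqrt{\varepsilon t}$. Also $\|\xi_t^i-\xi^i\|_2\le\sqrt{2t}$ by (11). By interpolation,
$$\|\xi_t^i-\xi^i\|_{4/3}\le C\varepsilon^{1/4}\sqrt t.$$
Finally $m_i'=2\mathbb E[(X_t^i-x_i)(\xi_t^i-\xi^i)]$, so (13) and Hölder's inequality give the second assertion. ∎

Let $P_t$ be the projection onto the coordinates $i$ with $t<\tau_i$. Define
$$H(t)=\mathbb E\psi+\tfrac12\log\int u^2,\qquad \Theta=\nabla\psi+\frac{P_t(y-x)}{4t}.$$
The field $\Theta$ is a gradient. The number $H$ is half the entropy of $\rho$ relative to $u^2/\int u^2$, so $H\ge0$.

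By (7), $\dot H=-2\|\nabla\psi\|^2$ and $\dot m_i=-4\mathbb E[(y_i-x_i)\partial_i\psi]$. Expand $\|\Theta\|^2$ and integrate by parts in time. For $t_0<\tau_1$ and $t_1>\tau_n$,
$$\int_{t_0}^{t_1}\|\Theta\|^2dt=\frac{H(t_0)-H(t_1)}2-\sum_i\left(\Big[\frac{m_i}{8t}\Big]_{t_0}^{\tau_i}+\int_{t_0}^{\tau_i}\frac{m_i}{16t^2}\,dt\right). \tag{14}$$

By Lemma 9, the sum equals $\frac18\sum\log(\tau_i/t_0)+O_n(1)$. By (2) and (3), for small $t_0$,
$$H(t_0)=v(x)+\tfrac14\sum_i\log(L_i^2/t_0)+O_n(1).$$
The logarithms of $t_0$ and of the $L_i$ cancel in (14). Hence
$$\int_0^\infty\|\Theta\|^2dt\le CT. \tag{15}$$

Identity (14) holds for every starting point with the numbers $\tau_i$ held fixed, so we may differentiate it in direction $\xi$. As $\Theta$ is a gradient,
$$(\|\Theta\|^2)'=2\Big\langle\Theta,\ \Pi R+\frac{P_t(\zeta-\xi)}{4t}\Big\rangle .$$
By Proposition 8, (12) and (15), its time integral is at most $C\sqrt T$ in modulus. By Lemma 9, the derivative of the sum in (14) is $O_n(1)$. Thus
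$$|H'(t_0)-H'(t_1)|\le C\sqrt T .$$

It remains to identify the limits. We have
$$H'=\langle\nabla\psi,\zeta\rangle=\mathbb E\big[p\cdot\zeta-\tfrac12\operatorname{tr}M\big].$$
By (9), $H'(t_0)\to p(x)\cdot\xi$ as $t_0\to0$. Since $|H'|\le|\xi|\,\|\nabla\psi\|$ and $\int_1^\infty\|\nabla\psi\|^2dt<\infty$, we have $H'(t_1)\to0$ along a sequence $t_1\to\infty$. Therefore $|p(x)\cdot\xi|\le C\sqrt T$. ∎

## 6. Proof of Theorem 2

This section is independent of Sections 4 and 5, and its notation is local. It uses an auxiliary function in the tradition of Makar-Limanov and of Acker, Payne and Philippin [APP].

Let $n=2$ and $V=0$, and rescale so that $\lambda=1$. By approximation, assume that $\partial\Omega$ is smooth with positive curvature. We have $A>0$ by [AC]. We must prove
$$Q:=p\cdot A^{-1}p\le3v+C.$$
Define
$$\tau=\operatorname{tr}A=1+|p|^2,\quad \theta=|p|^2/\tau,\quad \hat A=A/\tau,\quad D=\det\hat A,\quad \beta=\tau D,$$
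$$\sigma=v-\tfrac12\log\tau,\qquad r=\hat Ap=\tfrac12\nabla\log\tau,\qquad g=p-r=\nabla\sigma,$$
$$G=|g|^2,\qquad q=G/\beta,\qquad z=G/\tau=qD\in[0,1).$$
The Cayley–Hamilton identity $\hat A(I-\hat A)=DI$ gives
$$A^{-1}p=g/\beta,\qquad r\cdot g=\beta\theta,\qquad Q=q+\theta,\qquad |r|^2=\tau(\theta-z-2D\theta). \tag{16}$$
From (1),
$$\mathcal L\tau=2\tau^2(1-2D),\qquad\Delta\log\tau=2\tau-4D,\qquad\Delta\sigma=2D. \tag{17}$$

The proof of (6) gives the classical bound $u^2+|\nabla u|^2\le1$, so $0\le\sigma\le v$. It therefore suffices to bound
$$F=F_0-z,\qquad F_0=q-3\sigma,$$
from above by an absolute constant.

Near $\partial\Omega$ the matrix $-\nabla^2u+\nabla u\otimes\nabla u/(2u)$ is positive, by Hopf's lemma and the positive curvature. So $F\le Q\le2$ there. Since $F\le q$ everywhere, it suffices to show that $\mathcal LF>0$ at any critical point of $F$ where $q$ exceeds a large absolute constant. We work at such a point. There $D\le1/q$ is small.

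**Step 1: an identity for $\mathcal LF_0$.** Let $\xi=A^{-1}p$ and $S=-A^{-1/2}(\partial_\xi A)A^{-1/2}$. Then $\operatorname{tr}(\hat AS)=-\xi\cdot\nabla\log\tau=-2\theta$. From (1),
$$\nabla Q=2p-(\partial_\xi A)\xi,\qquad \mathcal LQ/\tau=2-10\theta+2\operatorname{tr}(\hat AS^2).$$
Put $k=1+2\theta$, $E=S-I+k\hat A$ and $\eta=A^{-1/2}p$. Since $F_0=Q-3v+\tau^{-1}-1+\frac32\log\tau$, we find
$$E\eta=A^{-1/2}\nabla F_0,\qquad \operatorname{tr}(\hat AE)=-2kD, \tag{18}$$
$$\mathcal LF_0/\tau=2\operatorname{tr}(\hat AS^2)-4\theta-1+k(1-2D)+(2-8\theta)|r|^2/\tau .$$
Cayley–Hamilton for $\hat A$ and $E$, together with (18), gives $\operatorname{tr}(\hat AS^2)=4\theta^2+k^2D-\det E$. Substituting this and (16),
$$\mathcal LF_0/\tau=24\theta^2D+(8\theta-2)z-2\det E. \tag{19}$$

**Step 2: first derivatives.** Put $\nu=\nabla\log G$ and $\mu=\nabla\log\beta=\nu-\nabla\log q$. Rotate so that, at our point, $\hat A=\operatorname{diag}(1-d,d)$ with $d$ small. Write
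$$\partial_j\hat A=\begin{pmatrix}-a_j&b_j\\ b_j&a_j\end{pmatrix}.$$
Then $\nabla D=(1-2d)a$. The symmetry of $\nabla^3v$ gives $b_1=-a_2+2Dp_2$ and $b_2=a_1+2Dp_1$. Also $\partial_jg=\beta e_j-(\partial_j\hat A)p$. Identifying vectors with complex numbers, we obtain
$$\tfrac12\nabla G=\beta g+\bar p\,(\bar ga-2iDp_1p_2),\qquad a=\frac{D(\mu-2r)}{1-2d}.$$
Since $\bar gr=\beta\theta-i(1-2d)p_1p_2$, this becomes
$$\nu=\frac{2g}q+\frac{2D\bar p}{1-2d}\Big(\frac\mu g-\frac{2\theta}q\Big). \tag{20}$$

Note that $D|p|/|g|=\sqrt{D\theta/q}\le1/q$. At the critical point, $\nabla q=3g+z(\nu-2r)$. As $z|r|\le|g|$, this gives $|\nabla\log q|\le(5|g|+|\nu|)/q$. For large $q$ we may absorb terms in (20), and conclude that
$$|\nu|+|\mu|+|\nabla\log q|\le C|g|/q,\qquad \nu=2g/q+O(D|p|/q).$$
In particular,
$$p\cdot\nu,\quad g\cdot\nu,\quad r\cdot\nu,\quad|\nu|^2,\quad g\cdot\nabla\log q\quad\text{are all }O(\beta). \tag{21}$$

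**Step 3: the corrector $z$.** Every smooth function $\sigma$ of two variables satisfies
$$\Delta\log|\nabla\sigma|^2=2\operatorname{div}\big(\Delta\sigma\,\nabla\sigma/|\nabla\sigma|^2\big)$$
away from its critical points. By (17) and (21),
$$\Delta\log G=4\operatorname{div}\frac g{\tau q}=\frac4{\tau q}\big(2D-2g\cdot r-g\cdot\nabla\log q\big)=O(\beta).$$
Hence
$$\frac{\mathcal Lz}z=\Delta\log z+|\nu-2r|^2-2p\cdot(\nu-2r)=-2\tau+4|r|^2+4p\cdot r+O(\beta).$$
By (16), this says
$$\mathcal Lz/\tau=(8\theta-2)z-8z^2+O(Dz). \tag{22}$$

**Step 4: the determinant.** Since $\nabla F_0=\nabla z$, (18) and (21) give
$$\eta\cdot E\eta=z\,g\cdot(\nu-2r)/\beta=O(z).$$
Use an orthonormal basis whose first vector is $\eta/|\eta|$, and recall that $|\eta|^2=Q\ge q$. Then $E_{11}=O(D)$ and $\hat A_{22}=1-\theta/Q\ge\frac12$. The trace relation in (18) gives $|E_{22}|\le C(D+|E_{12}|)$. Therefore
$$\det E\le CD(D+|E_{12}|)-E_{12}^2\le C'D^2 .$$

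Subtracting (22) from (19) and using $D=z/q$, we obtain
$$\mathcal LF/\tau\ge z^2\big(8-C/q-C/q^2\big)>0$$
for large $q$. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

The ground state of a product domain is the product of the ground states. It therefore suffices to prove (a) for $n=2$ and (b) for $n=6$.

### Part (a)

The Airy profile used in [QSW] also arises without a potential, in the thin sectors studied by Kröger and van den Berg (see [B1]). The sector of angle $\pi/\nu$ whose radius is the first zero of $J_\nu$ has ground state proportional to $J_\nu(r)\cos\nu\vartheta$. We use the classical limit
$$(\nu/2)^{1/3}J_\nu\big(\nu-(\nu/2)^{1/3}s\big)\to\operatorname{Ai}(s)\qquad(\nu\to\infty)$$
and the bound $|J_\nu|\le C\nu^{-1/3}$ [La].

Along a subsequence, the normalized ground states on the axis thus converge to $c\operatorname{Ai}(s)$, $s\ge0$, for some $c>0$. If all of them were $(\alpha,\kappa)$-logconcave, then $(-\log(\kappa c\operatorname{Ai}(s)))^\alpha$ would be convex. This function tends to infinity like $s^{3\alpha/2}$, which forces $\alpha\ge\frac23$.

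### Parts (b) and (c)

**Lemma 10.** There are convex domains $\Omega_j\subset\mathbb R^6$ with Laplacian ground states $e^{-v_j}$, affine maps $\gamma_j:[0,1]\to\Omega_j$, and positive numbers $c_j\to0$, such that $v_j(\gamma_j(S))/c_j\to S$ on $[0,1]$.

*Proof.* We first construct a five-dimensional example with a potential. For small $\delta$, put $\eta=\delta^{7/2}$ and
$$\omega=\{(s,z)\in\mathbb R\times\mathbb R^4:\ |s|<\delta^{-5/2},\ |z|<1\},\qquad V=\max(|z|,\ \delta+\eta|s|).$$
By symmetry and log-concavity, $u(0)=1$, and $w=-\partial_su$ is odd in $s$ and nonnegative for $s>0$.

*An integral bound.* The section eigenvalue $\mu(s)$ is smallest at $s=0$, and
$$0\le V(s,z)-V(0,z)\le\delta\,\mathbf 1_{|z|\le2\delta}.$$
Testing with a cosine in $s$ times the ground state of the central section gives $\lambda-\mu(0)\le C\delta^5$. Apply (5) to $F(s)=\|u(s,\cdot)\|_2$. Since $F_s(0)=0$ and $F\le C$,
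$$\int uw\,dz=-FF_s\le C\delta^5s\qquad(s>0).$$

The coefficient $V-\lambda$ is uniformly bounded. Fix a small ball $B$ about $0$, independent of $\delta$, on which $u\ge\frac12$, $|\nabla u|\le C$, and the Green function of $-\Delta+V-\lambda$ is bounded by $C|x-y|^{-3}$. Then $\|w\|_{L^1(B)}\le C\delta^5$.

*Blow-up at scale $\delta$.* We have
$$(-\Delta+V-\lambda)w=\eta\,u\,\operatorname{sgn}(s)\,\mathbf 1_{|z|<\delta+\eta|s|}.$$
In $B$, write $w=w_1+w_2$, where $w_1$ is the Green potential of the right side. Integrating the Green function bound over $\{|z|\le2\delta\}$ gives $|w_1|\le C\eta\delta^2=C\delta^{11/2}$. So $w_2$ is an odd solution of the homogeneous equation with $L^1$ norm at most $C\delta^5$. Interior estimates give $|w_2|\le C\delta^5|s|$ on $\frac12B$.

Thus $W_\delta(S,Z)=w(\delta S,\delta Z)/(\eta\delta^2)$ satisfies $|W_\delta|\le C+C\delta^{1/2}|S|$. A subsequence converges locally uniformly to a bounded function $W$. On $\{S>0\}$ we have $W\ge0$ and $-\Delta W=\mathbf 1_{|Z|<1}$, so $W>0$ there. Consequently
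$$\frac{v(\delta S,0)}{\eta\delta^3}\longrightarrow\Phi(S)=\int_0^SW(S',0)\,dS' .$$
The function $\Phi$ is convex, positive for $S>0$, and of at most linear growth. Hence $\Phi(KS)/\Phi(K)\to S$ as $K\to\infty$.

*Removing the potential.* We use a thin-domain limit, as in [FS]. For fixed $\delta$, let $h=1-\epsilon^2V/2$ and
$$\Omega_\epsilon=\{(x,y):x\in\omega,\ |y|<\tfrac\pi2\epsilon h(x)\}.$$
This domain is convex. The test function $u(x)\cos(y/(\epsilon h))$ gives $\lambda(\Omega_\epsilon)\le\epsilon^{-2}+\lambda+o(1)$.

In the variable $t=y/\epsilon$, the $L^2$-normalized ground state $U_\epsilon$ satisfies
$$\lambda(\Omega_\epsilon)-\epsilon^{-2}=\int|\nabla_xU_\epsilon|^2+\epsilon^{-2}\int\big(|\partial_tU_\epsilon|^2-h^{-2}U_\epsilon^2\big)+\int\frac{h^{-2}-1}{\epsilon^2}U_\epsilon^2 .$$
The middle integral is nonnegative, and the last coefficient tends uniformly to $V$. So $U_\epsilon$ is bounded in $H^1$. Every limit has the form $f(x)\cos t$, where $f\in H_0^1(\omega)$ has Rayleigh quotient at most $\lambda$. Thus $f$ is a multiple of $u$.

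By the convergence of log-concave functions recalled in Section 2, the ground states of $\Omega_\epsilon$ with maximum one converge to $u$ on $\{y=0\}$. A diagonal choice of $K$, $\delta$ and $\epsilon$ proves the lemma. ∎

If every $v_j^\alpha$ were convex, then $S^\alpha$ would be convex on $[0,1]$. This proves (b).

For (c), fix $m>0$ and take the product of $\lfloor m/c_j\rfloor$ copies of $\Omega_j$. Along the diagonal segment $(\gamma_j,\dots,\gamma_j)$, its ground state converges to $e^{-mS}$. Hence $t\mapsto\Psi(e^{-t})$ is concave and decreasing on $[0,\infty)$. Its composition with the convex function $-\log f$ is therefore concave. ∎
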